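\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[british]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\1}[1]{{\mathbf 1}\{#1\}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\DeclareMathOperator{\Exp}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\renewcommand{\Pr}{{\mathbb P}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\bE}{{\mathbf E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{{\mathrm e}}
\newcommand{\ri}{{\mathrm i}}
\newcommand{\ud}{{\mathrm d}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}

\begin{document}

\title{The critical greedy server with finite variance\\ is recurrent precisely on recurrent graphs}
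\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Customers arrive at rate $\lambda$ at every vertex of a connected, locally finite graph, with service times distributed as $B$, where $\lambda \Exp B=1$. One server repeatedly empties a queue and walks to the longest adjacent one. If $\Exp B^2<\infty$, we show that the server is recurrent exactly when simple random walk is, with no condition on the degrees. For every $B$ of infinite variance this equivalence fails on some tree. On $\Z$ we treat all service distributions: the server is recurrent if and only if $\int^\infty (x\log x)^{-1}(\Exp[B\min(B,x)])^{-1/2}\,\ud x=\infty$. For finite variance we also prove a central limit theorem and an iterated logarithm law on $\Z^d$. The case of exponential service on $\Z$ is due to Cruise and Wade.
\end{abstract}

\section{Introduction and main results}
\label{sec:intro}

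Let $G$ be a connected, locally finite, simple graph with at least two vertices, with vertex set $V$ and root $o$. Customers arrive at the vertices in independent Poisson streams of rate $\lambda\in(0,\infty)$. Their service times are independent copies of a random variable $B>0$. At time $0$ all queues are empty and there is one server, at $o$. The server works at a vertex until no customer is left there. It then counts the customers at each adjacent vertex, selects the largest count (uniformly among ties), and crosses the corresponding edge at constant speed in one unit of time. Write $S(t)$ for its position at time $t$. We call the server \emph{recurrent} if almost surely (a.s.)\ it visits every vertex infinitely often, and \emph{transient} if a.s.\ it visits every vertex finitely often. We call $G$ recurrent or transient according to the behaviour of its simple random walk.

For $G=\Z$ and exponential $B$ this is the model of Kurkova and Menshikov~\cite{km}. They proved that the server ends up at a single site if $\lambda\Exp B>1$, and ends up moving in a single direction if $\lambda\Exp B<1$. Our subject is the critical case, and throughout we assume that
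\[ \lambda\Exp B=1 . \]
Here Cruise and Wade~\cite{cw} proved, again for $G=\Z$ and exponential $B$, that the server is recurrent and obeys an iterated logarithm law. We know of no earlier result on the critical case for other infinite graphs or other service distributions.

The service distribution enters through the truncated second moment
\[ W(x):=\Exp[B\min(B,x)],\qquad x>0 . \]
Informally, a server that leaves a vertex at time $t$ finds about $\lambda t$ customers at the next one, and needs time of order $t^2/W(t)$ to clear them. Meanwhile the surrounding queues fluctuate by amounts of order $t/\sqrt{W(t)}$. The vertex just left starts about $\lambda t$ behind its competitors. If $W$ is bounded, this handicap is comparable to the fluctuations and all older handicaps are negligible, so the server resembles a simple random walk with some reluctance to backtrack. If $W$ is unbounded, backtracking becomes rare.

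Our main result is the following.

\begin{theorem}
\label{thm:type}
Suppose that either
\begin{itemize}
\item[(a)] $\Exp B^2<\infty$; or
\item[(b)] $\Exp B^p<\infty$ for some $p>\sqrt2$, and no two vertices of degree $2$ are adjacent.
\end{itemize}
Then the server is recurrent if $G$ is recurrent, and transient if $G$ is transient.
\end{theorem}

In particular, under (a) the server on $\Z^d$ is recurrent for $d\le2$ and transient for $d\ge3$. The degrees of $G$ may grow arbitrarily fast. The moment condition in (a) cannot be weakened at all:

\begin{theorem}
\label{thm:converse}
Suppose that $\Exp B^2=\infty$. Then there is a recurrent tree, with all degrees in $\{2,3\}$, on which the server is transient.
\end{theorem}

On the integers we decide the question for every service distribution.

\begin{theorem}
\label{thm:test}
Let $G=\Z$. If
\begin{equation}
\label{eq:test}
\int_{\re}^\infty\frac{\ud x}{x\log x\,\sqrt{W(x)}}=\infty ,
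\end{equation}
then the server is recurrent. Otherwise it a.s.\ turns only finitely often, and so is transient.
\end{theorem}

For example, if $W(x)$ is of order $(\log\log x)^\kappa$, then the server on $\Z$ is recurrent if and only if $\kappa\le2$. If $\Pr(B>x)$ is of order $x^{-2}$, then the server is transient on $\Z$ but, by Theorem~\ref{thm:type}(b), recurrent on $\Z^2$.

Our last theorem describes the displacement on $\Z^d$. From now on, $Z,Z_0,Z_1,\ldots$ are independent standard normal variables.

\begin{theorem}
\label{thm:growth}
Let $G=\Z^d$, $d\ge1$, and suppose that $\Exp B^2<\infty$. Set
\[ q:=\Pr\Big(Z_0-\max_{1\le i<2d}Z_i>\lambda\sqrt{\Exp B^2}\,|Z|\Big),
\qquad \sigma^2:=\frac{1-q}{d-1+dq}. \]
As $t\to\infty$, $S(t)/\sqrt{\log\log t}$ converges in distribution to a centred normal vector whose covariance is $\sigma^2/\log2$ times the identity. For each unit vector $u\in\R^d$, a.s.,
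\[ \limsup_{t\to\infty}\frac{u\cdot S(t)}{\sqrt{\log\log t\,\log\log\log\log t}}=\sqrt{\frac{2\sigma^2}{\log2}} . \]
\end{theorem}

For $d=1$ and exponential $B$ we get $q=1/4$ and $\sigma^2=3$, so both theorems of~\cite{cw} are special cases. We do not classify all graphs for all laws of infinite variance. For instance, $\Z^2$ is not covered when $\Exp B^p=\infty$ for every $p>\sqrt2$.

Three ideas used below come from~\cite{cw}: rapid growth of the time-scales erases the past, the turning probability is governed by a L\'evy variable and Gaussian fluctuations, and a correction depending on the last step makes the position nearly a martingale. We do not use the results of~\cite{cw} in our proofs.

Greedy servers go back to Coffman and Gilbert~\cite{cg}; see the survey~\cite{rnfk}. On the random walk side, Hermon~\cite{hermon} showed that on a graph of bounded degree a walk with a fixed backtracking probability in $(0,1)$ has the type of simple random walk. The tree in Theorem~\ref{thm:converse} is modelled on his example of a recurrent graph with transient non-backtracking walk. Walks on $\Z$ with prescribed time-dependent turning probabilities are studied in~\cite{evw}. The monotone potentials in the proofs of Theorems~\ref{thm:converse} and~\ref{thm:test} adapt a method of Amir, Benjamini, Gurel-Gurevich and Kozma~\cite{abgk} for walks among changing conductances; for later work on the type of such walks see~\cite{pr,lipark,moumeni}.

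\section{Discrete-time process and paper outline}
\label{sec:discrete}

Let $X_0=o,X_1,X_2,\ldots$ be the successive vertices visited, and $D_n:=\deg X_n$. Let $T_n$ be the time at which the server leaves $X_n$, with $T_{-1}:=T_0:=0$, and set $\tau_n:=T_n-T_{n-1}$. For an integer $k\ge0$, let $\tau(k)$ be the time at which the server finishes with a queue that holds $k$ customers at time $0$, if it arrives there at time $1$.

We construct the process from independent rate-$\lambda$ Poisson processes $A_y$, $y\in V$, and independent uniform variables $U_{n,y}$ on $(0,1)$, which break ties. Let $\ell_n(y)$ be the largest $m\le n$ with $X_m=y$, or $-1$ if there is none, and set $L_n(y):=T_{\ell_n(y)}$. For $y\sim X_n$, the queue length and the \emph{score} of $y$ at step $n$ are
\[ Q_n(y):=A_y(T_n)-A_y(L_n(y)),\qquad R_n(y):=Q_n(y)+U_{n,y}. \]
Then $X_{n+1}$ is the neighbour with the largest score. Call that score $M_n$, and set $K_n:=Q_n(X_{n+1})=\lfloor M_n\rfloor$. Finally, $\tau_{n+1}$ is drawn from the law of $\tau(K_n)$ using fresh randomness. (This randomness accounts for the arrivals at $X_{n+1}$ during $(T_n,T_{n+1}]$; the corresponding part of $A_{X_{n+1}}$ is never used.) Note that $T_n\ge n$. Define
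\[ \cG_n:=\sigma(X_0,\ldots,X_n,\,T_0,\ldots,T_n,\,M_0,\ldots,M_{n-1}),\qquad
\cF_n:=\sigma(\cG_n,X_{n+1},M_n). \]
Thus $X_n$ is $\cF_{n-1}$-measurable and $\cG_n=\sigma(\cF_{n-1},\tau_n)$. We say that the server \emph{backtracks} at step $n$ if $X_{n+1}=X_{n-1}$. The word \emph{eventually} means `a.s., for all but finitely many $n$'.

These $\sigma$-algebras record the winning scores but not the losing ones. The next lemma bounds the total information that they hold about the losers, whatever the degrees. Let $\bP$ be the law of a rate-$\lambda$ Poisson process $A$ together with independent uniform variables $U_0,U_1,\ldots$. Treating $\cG_n$-measurable quantities as constants, put
\begin{align*}
I_n(y)&:=\{m:\ \ell_n(y)<m<n,\ X_m\sim y\},\\
H_{n,y}&:=\{A(T_m-L_n(y))+U_m<M_m\text{ for all }m\in I_n(y)\},
\end{align*}
and $\pi_{n,y}:=\bP(H_{n,y})$.

\begin{lemma}
\label{lem:info}
Given $\cG_n$, the pairs
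\[ \big((A_y(L_n(y)+t)-A_y(L_n(y)))_{t\ge0},\ (U_{m,y})_{m>\ell_n(y)}\big),\qquad y\in V, \]
are independent, and the pair at $y$ is distributed as $(A,(U_m)_{m>\ell_n(y)})$ under $\bP(\,\cdot\mid H_{n,y})$. Eventually, $\prod_{y\in V}\pi_{n,y}\ge\re^{-2n}$.
\end{lemma}
\begin{proof}
The first assertion is clear for $n=0$; assume it for $n$. Given $\cG_n$, the scores $R_n(y)$, $y\sim X_n$, are independent with continuous distribution functions $F_y$. To condition on $X_{n+1}=x$ and $M_n=r$ is to condition on $R_n(x)=r$ and on $R_n(y)<r$ for every other $y\sim X_n$. This preserves independence, and for those $y$ it replaces $H_{n,y}$ by $H_{n+1,y}$. Revealing $\tau_{n+1}$ gives no further information about the pairs. The conditions at $x$ do not involve arrivals after $T_{n+1}$ or $U_{m,x}$ with $m>n+1$. So the assertion holds for $n+1$.

We have also shown that $\pi_{n+1,X_{n+1}}=1$, that $\pi_{n+1,y}=\pi_{n,y}F_y(M_n)$ for the other neighbours of $X_n$, and that $\pi_{n+1,y}=\pi_{n,y}$ elsewhere. Hence
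\[ \prod_y\pi_{n+1,y}\ge\prod_y\pi_{n,y}\cdot\prod_{y\sim X_n}F_y(M_n). \]
The last product is the conditional distribution function of $M_n$ evaluated at $M_n$, so it is uniform on $(0,1)$ given $\cG_n$. It is also $\cG_{n+1}$-measurable. Therefore $-\log\prod_y\pi_{n,y}$ is at most the $n$th partial sum of a sequence of independent mean-$1$ exponential variables, and the strong law applies.
\end{proof}

We use three consequences.
\begin{itemize}
\item[(C1)] For $n\ge1$, given $\cG_n$, $Q_n(X_{n-1})$ is Poisson with mean $\lambda\tau_n$.
\item[(C2)] Eventually, the law of $(Q_n(y))_{y\sim X_n}$ given $\cG_n$ has density at most $\re^{2n}$ relative to that of independent Poisson variables with means $\lambda(T_n-L_n(y))$.
\item[(C3)] Eventually, $\min_y\pi_{n,y}\ge\re^{-2n}$ and $\sum_y(1-\pi_{n,y})\le2n$.
\end{itemize}

The plan is as follows. In Section~\ref{sec:queue} we approximate $\tau(k)$ by a L\'evy variable, with an error that is linear in an increment of $W$. In Section~\ref{sec:time} we show that $T_n$ grows fast enough for such errors to be summed. Section~\ref{sec:turning} identifies the law of each step of the server, up to a summable error, in terms of one monotone random parameter. That parameter may converge arbitrarily slowly, so we cannot simply replace it by its limit; Section~\ref{sec:proofs} handles it by an energy estimate and proves the theorems. Appendix~\ref{sec:aux} contains a covariance inequality and the two standard convergence results that we use.

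The letters $c,C$ denote positive, finite constants whose values may change. They never depend on a degree.

\section{The critically-loaded queue}
\label{sec:queue}

The function $W$ is continuous and nondecreasing with limit $\Exp B^2$. The ratio $W(x)/x$ is nonincreasing and at most $1/\lambda$. Define
\[ \chi(x):=\frac{x^2}{W(x)}\quad(x>0),\qquad s(x):=\frac{1}{\lambda\sqrt{W(\max(x,1))}}\quad(x\in\R). \]
Then $\chi$ is increasing, $\chi(2x)\le4\chi(x)$, and $s(x)$ decreases to $s_\infty:=1/(\lambda\sqrt{\Exp B^2})\ge0$.

\begin{lemma}
\label{lem:tails}
Let $k\ge1$.
\begin{itemize}
\item[(a)] For each $\kappa>0$ there is $c_\kappa>0$ such that $\Pr(\tau(k)\le\kappa k)\le\re^{-c_\kappa k}$.
\item[(b)] For $1\le v\le k$, $\Pr(\tau(k)\le\chi(k)/v)\le Cv^{-1/2}$.
\item[(c)] For $v>0$, $\Pr(\tau(k)\ge v\chi(k))\le Cv^{-1/2}$.
\end{itemize}
\end{lemma}

We first recall some classical facts. The busy period $\zeta$ started by one customer is a.s.\ finite, and the Laplace transforms of $\zeta$ and $B$ satisfy the Kendall--Tak\'acs equation $\hat\zeta(z)=\hat B(u(z))$, where $u(z):=z+\lambda(1-\hat\zeta(z))$; see~\cite[\S XIII.4]{feller}. By analytic continuation this holds whenever $\operatorname{Re}z\ge0$, and then $\operatorname{Re}u(z)\ge0$. Let
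\[ \psi(u):=u-\lambda(1-\hat B(u))=\lambda\Exp[\re^{-uB}-1+uB]. \]
The variable $\tau(k)-1$ is a sum of independent busy periods, one for each of the $k$ customers and one for each arrival in the first unit of time. Therefore
\begin{equation}
\label{eq:laplace}
\psi(u)=z\quad\text{and}\quad\Exp\re^{-z\tau(k)}=\re^{-u}\hat B(u)^k,\qquad\text{where }u=u(z).
\end{equation}
As $z$ runs through $(0,\infty)$, so does $u(z)$. For $y\ge0$, $\re^{-y}-1+y$ lies between $\frac13\min(y,y^2)$ and $\min(y,y^2)$, so
\begin{equation}
\label{eq:psi}
\tfrac13\lambda u^2W(1/u)\le\psi(u)\le\lambda u^2W(1/u),\qquad u>0.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:tails}]
Choose $u_0>0$ with $\hat B(u)\le\re^{-u/(2\lambda)}$ on $(0,u_0]$. For such $u$, \eqref{eq:laplace} and Markov's inequality give
\[ \Pr(\tau(k)\le t)\le\exp\{t\psi(u)-ku/(2\lambda)\}. \]
Since $\psi(u)=o(u)$ as $u\to0$, a small fixed $u$ gives~(a). In~(b) we may assume that $k\ge u_0^{-2}$, and take $u=\sqrt v/k$. Then $\psi(u)\le\lambda v/\chi(k)$ by~\eqref{eq:psi}, and the probability is at most $\exp\{\lambda-\sqrt v/(2\lambda)\}$.

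In~(c) we may assume that $v\ge1$, and take $u=1/(k\sqrt v)$. Then $\psi(u)\ge\lambda/(3v\chi(k))$, so
\[ (1-\re^{-\lambda/3})\Pr(\tau(k)\ge v\chi(k))\le1-\re^{-u}\hat B(u)^k\le u+ku/\lambda\le Cv^{-1/2}.\qedhere \]
\end{proof}

Let $\bar\Phi(y):=\Pr(Z>y)$. For $D\ge2$, $b\ge0$ and $s>0$, set $Z^*:=\max_{1\le i<D}Z_i$ and
\[ h_D(b):=\Pr(Z_0-Z^*>b)=\Exp\bar\Phi(b+Z^*),\qquad q(D,s):=\Exp h_D(|Z|/s), \]
with $q(D,0):=0$. Both functions take values in $[0,1/D]$, and $q(2,s)=\pi^{-1}\arctan(\sqrt2\,s)$. For $j\le2$ we have $|\bar\Phi^{(j)}(y)|\le C\re^{-y}$ on $\R$. Since $Z^*\ge Z_1$, it follows that
\begin{equation}
\label{eq:h}
|h_D^{(j)}(b)|\le C\re^{-b},\qquad j=0,1,2.
\end{equation}
In particular, $0\le\partial_sq(D,s)\le Cs^{-2}\Exp[|Z|\re^{-|Z|/s}]\le C$. Define
\[ \theta(D,s):=\frac{1-Dq(D,s)}{D-1}\in\Big[0,\frac1{D-1}\Big],\qquad
a(D,s):=\frac{\theta(D,s)}{1+\theta(D,s)}\in\Big[0,\frac1D\Big], \]
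and $\theta(1,s):=a(1,s):=0$. These are nonincreasing and Lipschitz in $s\ge0$, uniformly in $D$. Also, $a(2,s)=1/2$ if and only if $s=0$.

\begin{lemma}
\label{lem:levy}
For all sufficiently large $x$, all integers $k\in[\lambda x/2,2\lambda x]$ and all $D\ge2$,
\[ \Big|\Exp h_D\big(x\sqrt{\lambda/\tau(k)}\big)-q(D,s(x))\Big|\le Cs(x)\Delta, \]
where
\[ \Delta:=1-\frac{W(x^{1/4})}{W(x^4)}+\Big|\frac{k}{\lambda x}-1\Big|+x^{-1/4}\le3 . \]
\end{lemma}
\begin{proof}
Write $s=s(x)$, $Y:=\tau(k)/(\lambda x^2)$ and $Y':=s^2/Z^2$. Let $f(y):=h_D(y^{-1/2})$ for $y>0$, and $f(y):=0$ otherwise. We must bound $|\Exp f(Y)-\Exp f(Y')|$.

Lemma~\ref{lem:tails}(c) gives $\Pr(Y>y)\le Csy^{-1/2}$, and the same bound holds for $Y'$. Hence
\begin{equation}
\label{eq:crude}
\Exp|1-\re^{-\ri tY}|+\Exp|1-\re^{-\ri tY'}|\le Cs|t|^{1/2},\qquad t\in\R.
\end{equation}
By~\eqref{eq:h}, $f'$ and $f''$ have $L^1$ norms at most $C$, so $F(t):=\int\re^{\ri ty}f'(y)\,\ud y$ satisfies $|F(t)|\le C/(1+|t|)$. The inversion formula reads $f(y)=\frac1{2\pi}\int\frac{1-\re^{-\ri ty}}{\ri t}F(t)\,\ud t$. By Fubini's theorem, which~\eqref{eq:crude} justifies,
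\begin{equation}
\label{eq:smooth}
|\Exp f(Y)-\Exp f(Y')|\le C\int_\R\frac{|\Exp\re^{-\ri tY}-\Exp\re^{-\ri tY'}|}{|t|(1+|t|)}\,\ud t.
\end{equation}
By~\eqref{eq:crude} the integral is at most $Cs$, so we may assume that $\Delta$ is below any given constant. Also by~\eqref{eq:crude}, the set where $|t|\notin[x^{-1/2},x^{1/2}]$ contributes at most $Csx^{-1/4}$.

Suppose then that $x^{-1/2}\le|t|\le x^{1/2}$. Let $z:=\ri t/(\lambda x^2)$ and $u:=u(z)$. Lemma~\ref{lem:tails}(c) with $k=1$ gives $\Pr(\zeta>v)\le Cv^{-1/2}$, whence $|u|\le|z|+\lambda\Exp|1-\re^{-z\zeta}|\le C|z|^{1/2}$. Moreover $|z|=|\psi(u)|\le2|u|$. So for large $x$,
\[ x^{-4}\le|u|\le x^{-1/2}. \]
Let $g(w):=2(\re^{-w}-1+w)/w^2$. For $\operatorname{Re}w\ge0$ we have $|g(w)-1|\le|w|/3$ and $|g(w)|\le\min(1,4/|w|)$. With $\mu_y(b):=\min(1,y/b)$, this gives
\[ |g(ub)-\mu_x(b)|\le
\begin{cases}
x^{-1/4}\mu_{x^4}(b)&\text{if }0<b\le2x^{1/4},\\
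5\mu_{x^4}(b)\le10\big(\mu_{x^4}(b)-\mu_{x^{1/4}}(b)\big)&\text{if }b>2x^{1/4}.
\end{cases} \]
Now $\Exp[B^2\mu_y(B)]=W(y)$, and $\Exp[B^2g(uB)]=2z/(\lambda u^2)$ by~\eqref{eq:laplace}. Thus, for $\Delta\le1/2$,
\[ |2z/(\lambda u^2)-W(x)|\le10\Delta W(x^4)\le20\Delta W(x). \]
For small $\Delta$ it follows that $(xu)^2=2\ri ts^2(1+O(\Delta))$. Since $\operatorname{Re}u\ge0$,
\[ xu=s\sqrt{2\ri t}\,(1+O(\Delta)), \]
with the principal square root. As $s\ge(\lambda x)^{-1/2}$, we get $|z/u|\le Cx^{-1/4}$. Therefore
\[ \hat B(u)=1-(u-z)/\lambda=\exp\{-(u/\lambda)(1+O(x^{-1/4}))\}, \]
and~\eqref{eq:laplace} gives $\Exp\re^{-\ri tY}=\exp\{-s\sqrt{2\ri t}\,(1+O(\Delta))\}$. The variable $Z^{-2}$ has the L\'evy distribution, so $\Exp\re^{-\ri tY'}=\exp\{-s\sqrt{2\ri t}\}$. Both exponents have nonpositive real part, so the two transforms differ by at most $Cs\Delta|t|^{1/2}$. Substituting in~\eqref{eq:smooth} completes the proof.
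\end{proof}

\section{Time-scale estimates}
\label{sec:time}

Each of our theorems falls under one of the following hypotheses. In this section and the next we fix one of them and assume it.
\begin{itemize}
\item[(M)] $\Exp B^p<\infty$, where $p\in(\sqrt2,2)$.
\item[(T)] $G$ is a tree with all degrees in $\{2,3\}$. In this case we set $p:=7/4$.
\end{itemize}
Fix $\alpha$ with $\sqrt2<\alpha<\min(p,3/2)$. Call step $n$ \emph{light} if $W(T_{n-1})\le T_{n-1}^{2-p}$, and \emph{heavy} otherwise. Under (M), dominated convergence gives $W(x)=o(x^{2-p})$, so only finitely many steps are heavy. Call step $n$ \emph{crowded} if $D_n>n^4$.

\begin{proposition}
\label{prop:light}
Eventually, if step $n$ is light then $T_n\ge T_{n-1}^\alpha$ and $T_{n-1}\ge T_{n-2}^\alpha$.
\end{proposition}

For Theorem~\ref{thm:growth} we need something sharper. The existence of the following limit was suggested, for exponential service on $\Z$, in a remark in~\cite[\S4]{cw}.

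\begin{proposition}
\label{prop:gamma}
If $\Exp B^2<\infty$ and $G$ has bounded degrees, then $2^{-n}\log T_n$ converges a.s.\ to a limit $\gamma\in(0,\infty)$.
\end{proposition}

Both propositions follow from the next two lemmas.

\begin{lemma}
\label{lem:super}
Almost surely, $\tau_{n+1}/\tau_n\to\infty$. Hence $T_n/\tau_n\to1$ and $n^{-1}\log T_n\to\infty$.
\end{lemma}
\begin{proof}
Fix $\kappa\ge2$. By (C1), $\Pr(K_n<\lambda\tau_n/2\mid\cG_n)\le\re^{-\lambda\tau_n/8}$. With Lemma~\ref{lem:tails}(a) this gives
\[ \Pr(\tau_{n+1}<\kappa\tau_n\mid\cG_n)\le2\re^{-c\tau_n}, \]
where $c$ depends on $\kappa$. For every $t$ we have $\Pr(\tau_{n+1}>t\mid\cG_n)\ge\Pr(\tau(0)>t)>0$, so a.s.\ some $\tau_n$ exceeds $t$. From the first such index on, all the ratios $\tau_{n+1}/\tau_n$ are at least $\kappa$, except with probability at most $\sum_{j\ge0}2\re^{-c\kappa^jt}$. Let $t\to\infty$, and then $\kappa\to\infty$.
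\end{proof}

Thus any fixed positive power of $T_{n-2}$ eventually exceeds any fixed power of $\re^n$. We use this without further comment.

\begin{lemma}
\label{lem:size}
Eventually, all of the following hold.
\begin{itemize}
\item[(a)] $K_n\ge\lambda T_n/2$.
\item[(b)] If step $n$ is not crowded, then $|K_n-\lambda T_n|\le\lambda T_{n-1}+T_n^{3/4}$.
\item[(c)] $n^{-3}\le\tau_n/\chi(K_{n-1})\le n^3$.
\end{itemize}
\end{lemma}
\begin{proof}
By (C2) and Chebyshev's inequality, eventually each $y\sim X_n$ satisfies
\[ \Pr\big(|Q_n(y)-\lambda(T_n-L_n(y))|>T_n^{3/4}\mid\cG_n\big)\le\lambda\re^{2n}T_n^{-1/2}. \]
This is summable even after multiplication by $n^4$. Also $L_n(y)\le T_{n-1}$. By Lemma~\ref{lem:standard}(a), eventually $|Q_n(y)-\lambda T_n|\le\lambda T_{n-1}+T_n^{3/4}$ holds for $y=X_{n-1}$, and for all $y\sim X_n$ if step $n$ is not crowded. This gives (a) and~(b). For~(c), apply Lemma~\ref{lem:tails}(b,c) with $v=n^3$, conditionally on $\cF_{n-1}$, and use Lemma~\ref{lem:standard}(a) again.
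\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:light}]
By Lemma~\ref{lem:size}(a,c), eventually
\begin{equation}
\label{eq:lower}
T_n\ge cn^{-3}T_{n-1}^2/W(T_{n-1}).
\end{equation}
At a light step this gives $T_n\ge cn^{-3}T_{n-1}^p\ge T_{n-1}^\alpha$. Under (M), step $n-1$ is light too, which gives the second inequality. Under (T), use~\eqref{eq:lower} at step $n-1$ with $W(T_{n-2})\le W(T_{n-1})\le T_{n-1}^{1/4}$. We get $T_{n-1}^{5/4}\ge cn^{-3}T_{n-2}^2$, which suffices because $\alpha<8/5$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gamma}]
Here $\chi(k)/k^2$ has a positive, finite limit. By Lemmas~\ref{lem:super} and~\ref{lem:size}, eventually $|\log T_n-2\log T_{n-1}|\le4\log n$. Dividing by $2^n$ and summing, we see that $2^{-n}\log T_n$ has a finite limit $\gamma$, with $\log T_n=2^n\gamma+O(\log n)$. Lemma~\ref{lem:super} forces $\gamma>0$.
\end{proof}

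\section{Turning probability}
\label{sec:turning}

For $n\ge1$ define the $\cF_{n-1}$-measurable variables
\[ s_n:=s(T_{n-1}),\qquad\theta_n:=\theta(D_n,s_n),\qquad a_n:=a(D_n,s_n). \]
Note that $s_n$ decreases to $s_\infty$. For $\theta\in[0,1]$ let
\[ P_n^\theta(y):=\frac{1+\theta}{D_n}-\theta\1{y=X_{n-1}},\qquad y\sim X_n. \]
If $D_n\ge2$, then $P_n^{\theta_n}$ gives mass $q(D_n,s_n)$ to $X_{n-1}$ and shares the rest equally.

\begin{proposition}
\label{prop:turning}
There are $\cF_{n-1}$-measurable $\theta_n'\in[0,1]$, with $\theta_n'=\theta_n$ whenever step $n-1$ is not crowded, such that the errors
\[ \eps_n:=\sum_{y\sim X_n}\big|\Pr(X_{n+1}=y\mid\cF_{n-1})-P_n^{\theta_n'}(y)\big| \]
satisfy $\sum_n\eps_n<\infty$, a.s.
\end{proposition}

We begin with an estimate for crowded steps. There the winning score can lie too far in the Poisson tail for a normal approximation, so we argue without one.

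\begin{lemma}
\label{lem:crowded}
Eventually,
\[ \sum_{y\sim X_n}\Big|\Pr(X_{n+1}=y\mid\cG_n)-\frac1{D_n}\Big|\le\frac{6n}{D_n}+4\sqrt{\frac{nT_{n-1}}{T_n}} . \]
\end{lemma}
\begin{proof}
Work given $\cG_n$ and write $D=D_n$. Let $F_z$ be the distribution function of $R_n(z)$, and let $F$ be that of $R:=A(T_n)+U_n$ under $\bP$. The events $\{R\le r\}$ and $H_{n,z}$ are decreasing in a finite family of independent variables, namely increments of $A$ and the $U_m$. By Harris's inequality~\cite{harris} they are positively correlated, so Lemma~\ref{lem:info} gives
\[ F_z(r)\ge\bP(R\le r\mid H_{n,z})\ge F(r). \]
Let $g:=F(R)^{D-1}$. As $F(R)$ is uniform, $\bE g=1/D$ and $\Var g\le1/D$.

Suppose that $y\sim X_n$ has never been visited, so that $L_n(y)=0$, and put $p_y:=1-\pi_{n,y}$. By Lemma~\ref{lem:cov},
\begin{align*}
\Pr(X_{n+1}=y\mid\cG_n)&=\bE\Big[\prod_{z\sim X_n,\,z\ne y}F_z(R)\ \Big|\ H_{n,y}\Big]
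\ge\bE[g\mathbf 1_{H_{n,y}}]\\
&\ge\frac1D-\frac{p_y}{D}-\sqrt{\frac{2T_{n-1}}{T_n}\cdot\frac{p_y}{D}} .
\end{align*}
By (C3), eventually $\sum_yp_y\le2n$, and hence $\sum_{y\sim X_n}\sqrt{p_y/D}\le\sqrt{2n}$. At most $n$ neighbours of $X_n$ have been visited. Therefore
\[ \sum_{y\sim X_n}\Big(\frac1D-\Pr(X_{n+1}=y\mid\cG_n)\Big)^+\le\frac{3n}{D}+2\sqrt{\frac{nT_{n-1}}{T_n}} . \]
The sum in the lemma is twice the left-hand side.
\end{proof}

For the other steps, we need the competitors of $X_{n-1}$ to have been left alone for long enough.

\begin{lemma}
\label{lem:memory}
Eventually, every $y\sim X_n$ with $y\ne X_{n-1}$ satisfies
\[ L_n(y)\le T_n^{1/\alpha^2},\qquad\text{and}\qquad T_m\le T_n^{1/\alpha}\text{ for all }m\in I_n(y). \]
\end{lemma}
\begin{proof}
We always have $L_n(y)\le T_{n-2}$ and $m\le n-1$. Under (M), the lemma therefore follows from Proposition~\ref{prop:light}.

Assume (T). We first show that eventually the server backtracks only at light steps. Fix a neighbour $y\ne X_{n-1}$ of $X_n$. Backtracking requires $Q_n(X_{n-1})\ge Q_n(y)$, while the Poisson mean in (C2) is larger at $y$ by at least $\lambda\tau_{n-1}$. By Chebyshev's inequality and Lemmas~\ref{lem:super} and~\ref{lem:size}, eventually
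\[ \Pr(X_{n+1}=X_{n-1}\mid\cG_n)\le\frac{2\re^{2n}T_n}{\lambda\tau_{n-1}^2}\le\frac{C\re^{2n}n^3}{W(T_{n-1})} . \]
This is summable over heavy steps, so the claim follows from Lemma~\ref{lem:standard}(a).

Let $j$ be the last step before $n$ at which the server backtracked, or $j=0$ if there is none. Since $G$ is a tree, $X_j,\ldots,X_n,y$ is a geodesic. Thus $X_j,\ldots,X_{n-1}$ are all at distance at least $2$ from $y$. If $j=0$, then $L_n(y)=0$ and $I_n(y)$ is empty. Otherwise $L_n(y)\le T_{j-2}$, and $T_m\le T_{j-1}$ for $m\in I_n(y)$. If $j$ exceeds an a.s.\ finite threshold, then step $j$ is light and Proposition~\ref{prop:light} gives the required bounds. For $j$ below the threshold they hold for large $n$ because $T_n\to\infty$.
\end{proof}

\begin{lemma}
\label{lem:uncrowded}
Let $b_n:=T_{n-1}\sqrt{\lambda/\tau_n}$. Eventually, if $2\le D_n\le n^4$, then the law of $X_{n+1}$ given $\cG_n$ is within total variation distance $T_{n-1}^{-c}$ of the law that gives mass $h_{D_n}(b_n)$ to $X_{n-1}$ and shares the rest equally among the other neighbours of $X_n$.
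\end{lemma}
\begin{proof}
Work given $\cG_n$, and let $y\sim X_n$, $y\ne X_{n-1}$. By Lemma~\ref{lem:info}, $Q_n(y)$ is distributed as $A(t)$ given $H_{n,y}$, where $t=T_n-L_n(y)$. By Lemma~\ref{lem:memory}, $H_{n,y}$ involves $A$ only up to a time $t'$ with $t'/t\le T_n^{1/\alpha-1}$. Apply Lemma~\ref{lem:cov} to indicator functions of $A(t)$ and divide by $\pi_{n,y}\ge\re^{-2n}$. This shows that $Q_n(y)$ is within total variation distance $\re^nT_n^{(1/\alpha-1)/2}$ of the Poisson law with mean $\lambda t$.

Poisson laws with means $m,m'$ have Hellinger affinity $\exp\{-(\sqrt m-\sqrt{m'})^2/2\}$, so their total variation distance is at most $|\sqrt m-\sqrt{m'}|$. Changing the mean from $\lambda t$ to $\lambda T_n$ therefore costs at most
\[ \sqrt\lambda\,L_n(y)T_n^{-1/2}\le\sqrt\lambda\,T_n^{1/\alpha^2-1/2}. \]
The exponent is negative, since $\alpha>\sqrt2$. So, at total cost $T_n^{-c}$, we may take the queues to be independent Poisson variables, with mean $\lambda\tau_n$ at $X_{n-1}$ and mean $\lambda T_n$ at the other neighbours. These other neighbours are then equally likely to win.

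By the Berry--Esseen theorem, the distribution function of each score is uniformly within $C\tau_n^{-1/2}$ of that of a normal variable whose mean and variance equal the Poisson mean. When all scores but one are fixed, the event that $X_{n-1}$ wins is a half-line in the remaining score. Replacing the scores one at a time, we see that its probability is within $CD_n\tau_n^{-1/2}$ of
\[ \Pr\big(\lambda\tau_n+\sqrt{\lambda\tau_n}\,Z_0>\lambda T_n+\sqrt{\lambda T_n}\,Z^*\big)=\Exp\bar\Phi(b_n+\kappa Z^*),\qquad\kappa:=\sqrt{T_n/\tau_n}. \]
Eventually $\kappa\le2$, and $0\le\kappa-1\le T_{n-1}/\tau_n=b_n^2/(\lambda T_{n-1})$. By the mean value theorem,
\[ |\Exp\bar\Phi(b_n+\kappa Z^*)-h_{D_n}(b_n)|\le C(\kappa-1)\re^{-b_n}\Exp\big[|Z^*|\re^{2|Z_1|}\big]\le CD_n/T_{n-1}. \]
Adding the errors and using $D_n\le n^4$ gives the result.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:turning}]
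By Lemma~\ref{lem:standard}(a), bounded, $\cG_n$-measurable errors that are a.s.\ summable remain so after taking conditional expectations given $\cF_{n-1}$. We use this for two classes of steps, both determined by $\cF_{n-1}$.

If $D_n=1$ or step $n$ is crowded, set $\theta_n':=\theta_n$. In the first case $\eps_n=0$. In the second, $P_n^{\theta_n}$ is within $\ell^1$ distance $2/(D_n-1)\le2n^{-4}$ of the uniform law. Under (M), the bound in Lemma~\ref{lem:crowded} is summable over crowded steps, by Proposition~\ref{prop:light}. Under (T), no step $n\ge2$ is crowded.

For the remaining steps, let
\[ q_n:=\Exp[h_{D_n}(b_n)\mid\cF_{n-1}],\qquad\tilde\theta_n:=\frac{1-D_nq_n}{D_n-1}\in[0,1]. \]
By Lemma~\ref{lem:uncrowded}, the law of $X_{n+1}$ given $\cF_{n-1}$ differs from $P_n^{\tilde\theta_n}$ by a summable error. Set $\theta_n':=\tilde\theta_n$ if step $n-1$ is crowded, and $\theta_n':=\theta_n$ otherwise. It remains to show that $|q_n-q(D_n,s_n)|$ is summable over the steps of the latter kind.

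By Lemma~\ref{lem:size}(b), for those steps we may eventually apply Lemma~\ref{lem:levy} with $x=T_{n-1}$ and $k=K_{n-1}$. At a heavy step it gives the summable bound $Cs_n\le CT_{n-1}^{-(2-p)/2}$. At a light step, Lemma~\ref{lem:size}(b) and Proposition~\ref{prop:light} give $|k/(\lambda x)-1|\le x^{-c}$, which is summable, as is $x^{-1/4}$. The remaining term is
\[ s(x)\Big(1-\frac{s(x^4)^2}{s(x^{1/4})^2}\Big)\le2\big(s(x^{1/4})-s(x^4)\big). \]
If $n<n'$ are large and light, then $T_{n'-1}\ge T_n\ge T_{n-1}^\alpha$. Since $\alpha^8>16$, no point lies in more than $8$ of the intervals $[T_{n-1}^{1/4},T_{n-1}^4]$ with $n$ large and light. So the decrements of the monotone function $s$ over these intervals sum to at most $8s(1)$.
\end{proof}

\section{Proofs of theorems}
\label{sec:proofs}

A \emph{flow} is an antisymmetric function on the directed edges of $G$. Put
\[ \langle J,J'\rangle:=\sum_{\{x,y\}}J(x,y)J'(x,y), \]
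where the sum is over undirected edges, and let $\|\cdot\|$ be the associated norm. For $g:V\to\R$ let $\nabla g(x,y):=g(x)-g(y)$. We use the capacity criterion~\cite[Theorem~2.12]{woess}: the quantity
\[ \operatorname{cap}(x):=\inf\{\|\nabla g\|^2:\ g\text{ has finite support},\ g(x)=1\} \]
is zero for all $x$ if $G$ is recurrent, and positive for all $x$ if $G$ is transient. By truncation, the infimum may be restricted to $0\le g\le1$.

Let $\xi_n$ be the unit flow along the edge from $X_{n-1}$ to $X_n$, so that $\langle\xi_n,\nabla g\rangle=g(X_{n-1})-g(X_n)$. Under $P_n^\theta$, the mean of $\xi_{n+1}$ is $\frac{1+\theta}{D_n}\nabla\mathbf 1_{X_n}+\theta\xi_n$. Since $1-a_n=1/(1+\theta_n)$, Proposition~\ref{prop:turning} gives
\begin{equation}
\label{eq:key}
\Exp[(1-a_n)\xi_{n+1}-a_n\xi_n\mid\cF_{n-1}]=w_n\nabla\mathbf 1_{X_n}+\beta_n\xi_n+e_n,
\end{equation}
where $\|e_n\|\le\sum_{\{x,y\}}|e_n(x,y)|\le\eps_n$ and
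\[ w_n:=\frac{1+\theta_n'}{(1+\theta_n)D_n}\ge\frac1{2D_n},\qquad
\beta_n:=\frac{\theta_n'-\theta_n}{1+\theta_n}\in[-1,1]. \]
Here $\beta_n=0$ unless step $n-1$ is crowded.

Until the end of the proof of Theorem~\ref{thm:type}, assume its hypotheses, so that (M) holds. For $v\ge s_\infty$, give each edge the resistance
\[ r_v(x,y):=1-a(\deg x,v)-a(\deg y,v). \]
There is $r_*>0$ such that $r_*\le r_v\le1$ on all edges. Under hypothesis~(a) this is because $a(2,s_\infty)<1/2$, and under~(b) we can take $r_*=1/6$. Choose $\Lambda$ so that every $a(D,\cdot)$ is $(\Lambda/2)$-Lipschitz, and set $\delta:=r_*/(2\Lambda)$.

Fix $n_0\ge2$ with $s(n_0-1)\le s_\infty+\delta$, so that $s_n\in[s_\infty,s_\infty+\delta]$ for $n\ge n_0$. Fix $x_0$ with $\Pr(X_{n_0}=x_0)>0$, and let $\Pr'$ and $\Exp'$ refer to conditioning on this event, which lies in $\cF_{n_0-1}$. Let
\[ \rho:=\inf\{n\ge n_0:\eps_{n_0}+\cdots+\eps_n>1\}. \]
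Call a bounded random integer $\nu$ \emph{admissible} if $n_0\le\nu\le\rho$ and $\{\nu>n\}\in\cF_{n-1}$ for all $n\ge n_0$. For such $\nu$ define
\[ J_\nu:=\Exp'\sum_{n_0<n\le\nu}\xi_n,\qquad g_\nu(x):=\Exp'\sum_{n_0\le n<\nu}w_n\1{X_n=x}. \]
Both have finite support, and for every $g:V\to\R$,
\begin{equation}
\label{eq:div}
\langle J_\nu,\nabla g\rangle=g(x_0)-\Exp'g(X_\nu).
\end{equation}
For each $v$, the time $\nu(v):=\min(\nu,\inf\{n\ge n_0:s_n\le v\})$ is also admissible. The next lemma is an approximate Ohm's law, in which the change of the resistances appears as an integral of earlier currents.

\begin{lemma}
\label{lem:ohm}
For every admissible $\nu$,
\[ \Big\|\nabla g_\nu-r_{s_\infty}J_\nu-\int_{s_\infty}^{s_\infty+\delta}(\partial_vr_v)\,J_{\nu(v)}\,\ud v\Big\|\le9 . \]
\end{lemma}
\begin{proof}
Multiply~\eqref{eq:key} by $\1{n<\nu}$, sum over $n\ge n_0$, and apply $\Exp'$. On the right, the first terms give $\nabla g_\nu$, and the terms $e_n$ have total norm at most $1$ because $\nu\le\rho$. The term $\beta_{n_0}\xi_{n_0}$ contributes at most $1$. For $n>n_0$, the possible values of $\xi_n$ given $\cF_{n-2}$ are orthonormal, so
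\begin{align*}
&\big\|\Exp[\beta_n\xi_n\1{n<\nu}\mid\cF_{n-2}]\big\|\\
&\qquad\le\1{n-1<\nu,\ D_{n-1}>(n-1)^4}\Big(\sum_{y\sim X_{n-1}}\Pr(X_n=y\mid\cF_{n-2})^2\Big)^{1/2}\\
&\qquad\le2(n-1)^{-2}+\eps_{n-1}\1{n-1<\nu},
\end{align*}
where we used $P_{n-1}^\theta\le2/D_{n-1}$. These bounds sum to at most $5$. So the right side is within $7$ of $\nabla g_\nu$.

On the left, before taking expectations, the sum equals
\[ \sum_{n_0<n\le\nu}(1-a_{n-1}-a_n)\xi_n+a_\nu\xi_\nu-a_{n_0}\xi_{n_0}. \]
The last two terms have total norm at most $1$. The coefficient $1-a_{n-1}-a_n$ differs from $r_{s_{n-1}}(X_{n-1},X_n)$ by at most $\Lambda(s_{n-1}-s_n)$, and these differences sum to at most $\Lambda\delta\le1$. So the left side is within $2$ of $\Exp'\sum_{n_0<n\le\nu}r_{s_{n-1}}\xi_n$. Finally,
\[ r_{s_{n-1}}=r_{s_\infty}+\int_{s_\infty}^{s_\infty+\delta}(\partial_vr_v)\1{s_{n-1}>v}\,\ud v, \]
and, because $s_n$ is nonincreasing, $\{n\le\nu,\ s_{n-1}>v\}=\{n\le\nu(v)\}$ for $n>n_0$.
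\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:type}]
If $G$ is transient, let $\bar\nu:=\rho$. If $G$ is recurrent, fix $z\in V$ and let $\bar\nu:=\min(\rho,\inf\{n\ge n_0:X_n=z\})$. In both cases, for each $x\in V$ there is $C_x<\infty$ such that
\begin{equation}
\label{eq:hardy}
g_\nu(x)\le C_x\|\nabla g_\nu\|\qquad\text{for all admissible }\nu\le\bar\nu.
\end{equation}
In the first case this holds because $\operatorname{cap}(x)>0$. In the second, $g_\nu(z)=0$, and we apply the Cauchy--Schwarz inequality along a path from $x$ to $z$.

For $N\ge n_0$ let $m_N\le N$ be the supremum of $\|J_\nu\|$ over admissible $\nu\le\min(\bar\nu,N)$. For such $\nu$, the integral in Lemma~\ref{lem:ohm} has norm at most $\Lambda\delta m_N=r_*m_N/2$. In particular $\|\nabla g_\nu\|\le2m_N+9$. Since $g_\nu\ge0$, \eqref{eq:div} gives $\langle J_\nu,\nabla g_\nu\rangle\le g_\nu(x_0)$. Taking the inner product with $J_\nu$ in Lemma~\ref{lem:ohm} and using~\eqref{eq:hardy}, we obtain
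\[ r_*\|J_\nu\|^2\le\langle J_\nu,r_{s_\infty}J_\nu\rangle\le C_{x_0}(2m_N+9)+\tfrac12r_*m_N^2+9m_N . \]
Take the supremum over $\nu$. Then $\frac12r_*m_N^2\le C_{x_0}(2m_N+9)+9m_N$, so $m:=\sup_Nm_N<\infty$. By~\eqref{eq:hardy} and the lower bound on $w_n$,
\begin{equation}
\label{eq:visits}
\Exp'\sum_{n_0\le n<\bar\nu}\1{X_n=x}\le2\deg(x)\,C_x(2m+9)<\infty\qquad\text{for all }x\in V.
\end{equation}

If $G$ is transient, \eqref{eq:visits} shows that $\Pr'$-a.s.\ on $\{\rho=\infty\}$ every vertex is visited finitely often.

Suppose that $G$ is recurrent. Let $g$ have finite support, with $0\le g\le1$ and $g(x_0)=1$. By~\eqref{eq:div},
\[ \Exp'[1-g(X_{\min(\bar\nu,N)})]\le m\|\nabla g\|. \]
By~\eqref{eq:visits}, $\Pr'$-a.s.\ on $\{\bar\nu=\infty\}$ we have $g(X_N)=0$ for large $N$. Fatou's lemma gives $\Pr'(\bar\nu=\infty)\le m\|\nabla g\|$, so this probability is $0$ because $\operatorname{cap}(x_0)=0$. Thus $\Pr'$-a.s.\ on $\{\rho=\infty\}$ the server visits $z$ at some step $n\ge n_0$.

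These conclusions hold for every $x_0$, every $z$ and every large $n_0$. By Proposition~\ref{prop:turning}, a.s.\ $\rho=\infty$ for all large $n_0$. The theorem follows.
\end{proof}

In the next two proofs the resistances may tend to $0$. We use their monotonicity in place of a lower bound.

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Here $s_\infty=0$, so $\delta_m:=\frac12-a(2,s(m-1))$ decreases to $0$. Choose an infinite set $\mathcal J$ of positive integers with $\sum_{j\in\mathcal J}\delta_j<\infty$. Let $v_1\le v_2\le\cdots$ list the numbers $2^j$, $j\ge1$, where $2^j$ appears $2^j$ times if $j\in\mathcal J$ and once otherwise. Since $v_m=2^j$ implies $m\ge j$,
\begin{equation}
\label{eq:tree}
\sum_m1/v_m=\infty,\qquad\sum_m\delta_m/v_m<\infty .
\end{equation}
Let $G$ be the spherically symmetric tree with $v_m$ vertices at distance $m$ from $o$. Write $|x|$ for the distance of $x$ from $o$, and $d_m\in\{2,3\}$ for the degree at distance $m$. The effective resistance from $o$ to infinity is $\sum_m1/v_m$, so $G$ is recurrent. Hypothesis (T) holds.

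Let $\varphi$ be the flow that sends $\varphi_m:=(1-2^{-m})/v_m$ along each edge from level $m-1$ to level $m$. Then $|\varphi|\le1$, and the net outflow $\langle\varphi,\nabla\mathbf 1_x\rangle$ is strictly positive at every vertex $x$. Set
\[ a_{n,m}:=a\big(d_m,s(\max(T_{n-1},m-1))\big). \]
This is nondecreasing in $n$. It equals $a_n$ when $m=|X_n|$, because $|X_n|-1\le n-1\le T_{n-1}$. For a directed edge $(x,y)$ let
\[ f_n(x,y):=\sum_{m>|y|}(1-a_{n,m-1}-a_{n,m})\varphi_m-a_{n,|y|}\,\varphi(x,y). \]
If $d_m=2$, then $0\le\frac12-a_{n,m}\le\delta_m$. For each $j$ there is just one $m$ with $v_m=2^j$ and $d_m=3$. Hence, by~\eqref{eq:tree}, the functions $f_n$ are uniformly bounded. Since $\varphi(x,y)\ge-\varphi_{|y|+1}$, every $a_{n,m}$ has a nonpositive coefficient in $f_n(x,y)$, so $f_{n+1}\le f_n$.

Let $Y_n:=f_n(X_{n-1},X_n)$, which is $\cF_{n-1}$-measurable. Whether the next step is outwards or inwards, the definition of $f_n$ gives
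\[ Y_{n+1}\le f_n(X_n,X_{n+1})=Y_n-\langle\varphi,(1-a_n)\xi_{n+1}-a_n\xi_n\rangle . \]
By~\eqref{eq:key}, for $n\ge3$,
\[ \Exp[Y_{n+1}-Y_n\mid\cF_{n-1}]\le\eps_n-\tfrac16\langle\varphi,\nabla\mathbf 1_{X_n}\rangle . \]
Lemma~\ref{lem:standard}(b) shows that $\sum_n\langle\varphi,\nabla\mathbf 1_{X_n}\rangle<\infty$, a.s. So no vertex is visited infinitely often.
\end{proof}

On $\Z^d$ we write $\eta_n:=X_n-X_{n-1}$.

\begin{proof}[Proof of Theorem~\ref{thm:test}]
Hypothesis (T) holds. By Proposition~\ref{prop:turning}, for $n\ge3$ the probability of a turn at step $n$, given $\cF_{n-1}$, is within $\eps_n$ of $\pi^{-1}\arctan(\sqrt2\,s_n)$. By Lemma~\ref{lem:standard}(a), a.s.\ there are infinitely many turns if and only if $\sum_ns_n=\infty$.

Let $x_j:=\exp(4^j)$. As $s$ is monotone, \eqref{eq:test} is equivalent to $\sum_js(x_j)=\infty$. Suppose that this series converges. The sum of $s_n$ over heavy steps is finite, since there $s_n\le CT_{n-1}^{-1/8}$. By Proposition~\ref{prop:light} and the inequality $\alpha^4>4$, for large $j$ at most four light steps have $T_{n-1}\in[x_j,x_{j+1})$, and each has $s_n\le s(x_j)$. Thus $\sum_ns_n<\infty$, and there are finitely many turns.

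Suppose instead that the series diverges. By Lemma~\ref{lem:size}, eventually $T_n\le T_{n-1}^3$. So for each large $j$ some $T_{n-1}$ lies in $[x_j,x_{j+1})$, and then $s_n\ge s(x_{j+1})$. Hence there are infinitely many turns. Fix $z\in\Z$, and let $Y_n:=(1-2a_n)(X_n-z)+a_n\eta_n$. Then
\begin{equation}
\label{eq:Y}
Y_{n+1}-Y_n=\big[(1-a_n)\eta_{n+1}-a_n\eta_n\big]-(a_{n+1}-a_n)(X_n+X_{n+1}-2z).
\end{equation}
For $n\ge3$, the term in square brackets has conditional mean at most $\eps_n$, given $\cF_{n-1}$. Since $a_n$ is nondecreasing, the subtracted term is nonnegative when $X_n>z$. Start $Y_n$ at any step $n_0\ge3$ and stop it when $X_n\le z$. The stopped process is bounded below, so it converges a.s., by Lemma~\ref{lem:standard}(b). But by~\eqref{eq:Y}, each turn from right to left before the stopping time lowers $Y_n$ by at least $1$. So the stopping time is a.s.\ finite.

As $z$ and $n_0$ were arbitrary, $\liminf_nX_n=-\infty$, a.s. By symmetry $\limsup_nX_n=+\infty$, a.s., and so every site is visited infinitely often.
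\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
We have $q=q(2d,s_\infty)>0$, and $\theta_n$ increases to $\theta:=(1-2dq)/(2d-1)<1$. Let $\mathrm I$ be the identity matrix. By Proposition~\ref{prop:turning}, for large $n$,
\begin{align*}
\Exp[\eta_{n+1}\mid\cF_{n-1}]&=\theta_n\eta_n+O(\eps_n),\\
\Exp[\eta_{n+1}\eta_{n+1}^\top\mid\cF_{n-1}]&=\frac{1+\theta_n}{d}\,\mathrm I-\theta_n\eta_n\eta_n^\top+O(\eps_n).
\end{align*}
Let $\Sigma_n:=n^{-1}\sum_{m=1}^n\eta_m\eta_m^\top$. The second identity and the strong law for bounded martingale differences give $\Sigma_n=\frac{1+\theta}{d}\mathrm I-\theta\Sigma_n+o(1)$. Thus $\Sigma_n\to\mathrm I/d$, a.s.

Consider the martingale
\[ Y_n:=\sum_{m=1}^{n-1}\frac{\eta_{m+1}-\Exp[\eta_{m+1}\mid\cF_{m-1}]}{1-\theta_m}. \]
Its increments are bounded, and the average of their conditional covariance matrices converges a.s.\ to
\[ \frac{(1+\theta)-\theta-\theta^2}{d(1-\theta)^2}\,\mathrm I=\frac{1+\theta}{d(1-\theta)}\,\mathrm I=\sigma^2\mathrm I. \]
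A real martingale with bounded increments, whose predictable quadratic variation is a.s.\ asymptotic to $\sigma^2n$, satisfies the central limit theorem~\cite[Corollary~3.1]{hh} and the iterated logarithm law~\cite{stout} with variance $\sigma^2$. So for each unit vector $u$, $n^{-1/2}u\cdot Y_n$ converges in distribution to $\sigma Z$, and
\[ \limsup_{n\to\infty}\frac{u\cdot Y_n}{\sqrt{n\log\log n}}=\sqrt{2\sigma^2},\quad\text{a.s.} \]

It remains to compare $Y_n$ with $S(t)$. We have
\[ \frac{\eta_{m+1}-\theta_m\eta_m}{1-\theta_m}=\eta_m+\frac{\eta_{m+1}-\eta_m}{1-\theta_m}. \]
The sequence $1/(1-\theta_m)$ is monotone and bounded, so summation by parts shows that the last terms have bounded partial sums. Since also $\sum_m\eps_m<\infty$, we get $\sup_n|X_n-Y_n|<\infty$, a.s. Let $n(t):=\lfloor(\log\log t)/\log2\rfloor$. By Proposition~\ref{prop:gamma}, $\max\{n:T_n\le t\}-n(t)$ is a.s.\ bounded as $t\to\infty$. Hence so is $S(t)-Y_{n(t)}$, and both limit laws carry over to $S(t)$.
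\end{proof}

\appendix

\section{Auxiliary lemmas}
\label{sec:aux}

The first lemma is a Poisson version, weakened by a factor of $2$, of the maximal correlation bound for partial sums due to Dembo, Kagan and Shepp~\cite{dks}.

\begin{lemma}
\label{lem:cov}
Let $0\le t'\le t$, with $t>0$. Under $\bP$, let $H$ be an event determined by $(A(r))_{r\le t'}$ and $(U_m)_{m<n}$, and let $g$ be a bounded function of $(A(t),U_n)$. Then
\[ \Cov(\mathbf 1_H,g)^2\le\frac{2t'}{t}\,\bP(H)(1-\bP(H))\Var g . \]
\end{lemma}
\begin{proof}
If $t'=0$, then $H$ and $g$ are independent. Otherwise let $k:=\lfloor t/t'\rfloor\ge t/(2t')$ and
\[ g_i:=\bE[g\mid A(it')-A((i-1)t')]-\bE g,\qquad1\le i\le k. \]
These are centred, independent and identically distributed, and $\Cov(g,g_i)=\Var g_i$. Bessel's inequality gives $k\Var g_1\le\Var g$. By the Markov property, $\Cov(\mathbf 1_H,g)=\Cov(\mathbf 1_H,g_1)$. Now apply the Cauchy--Schwarz inequality.
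\end{proof}

In the second lemma, part~(a) is L\'evy's conditional Borel--Cantelli lemma in its form for bounded variables (see~\cite{freedman}), and part~(b) is due to Robbins and Siegmund~\cite{rs}.

\begin{lemma}
\label{lem:standard}
Let all the sequences below be adapted to a filtration $(\cH_n)$.
\begin{itemize}
\item[(a)] If $0\le Y_n\le C$, then a.s.\ the series $\sum_nY_n$ and $\sum_n\Exp[Y_{n+1}\mid\cH_n]$ converge or diverge together.
\item[(b)] Suppose that the $Y_n$ are integrable and bounded below by a constant, and that $\Exp[Y_{n+1}-Y_n\mid\cH_n]\le u_n-v_n$, where $u_n,v_n\ge0$ and $\sum_nu_n<\infty$, a.s. Then a.s.\ $Y_n$ has a finite limit and $\sum_nv_n<\infty$.
\end{itemize}
\end{lemma}

\begin{thebibliography}{99}
\bibitem{freedman} D.~Freedman, Another note on the Borel--Cantelli lemma and the strong law, with the Poisson approximation as a by-product. \emph{Ann. Probab.} \textbf{1} (1973) 910--925.
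\end{thebibliography}

\end{document}
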